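\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\proof}{\noindent{\em Proof.\ }}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\step}[1]{\par\medskip{\bf #1}\par\nopagebreak\smallskip}

\begin{document}

\title{Volume and closed geodesics on three manifolds of bounded complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Gromov's inequality $L\leq C\,\Vol^{1/3}$ for the length of the shortest closed geodesic on every closed three manifold, including the three sphere, with a constant that depends only on the number of vertices and the distortion of a polyhedral model. Curvature, diameter and the shapes of the simplices are unrestricted. The reason is topological: whenever a closed orientable three manifold is mapped simplicially to a two complex, the loops in the fibers carry more homology than the constant loops.
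\end{abstract}

\setcounter{section}{1}
\setcounter{subsection}{0}

\subsection{Introduction}

Let $g$ be a Riemannian metric on a closed connected three manifold $M$, and write $L(g)$ for the least length of a nonconstant closed geodesic. Say that $g$ has {\em complexity at most $k$} if there are a simplicial complex with at most $k$ vertices, linearly embedded in some Euclidean space, and a homeomorphism from it to $M$ that changes the length of every curve by a factor between $1/k$ and $k$. Every metric has finite complexity, and scaling does not change it. Our main result is:

\begin{theorem}\label{main}
For each $k$ there is a constant $C(k)$ such that every metric of complexity at most $k$ on a closed three manifold satisfies
$$L(g)\leq C(k)\,\Vol(g)^{\frac13}.$$
\end{theorem}

The simplices may be arbitrarily long or thin. So for a fixed $k$ the metrics can collapse onto graphs and branched two complexes, at several scales at once.

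Gromov \cite{Gr} asked whether $L(g)\leq C(n)\Vol(g)^{1/n}$ on all closed $n$-manifolds, and proved this for essential manifolds. Croke \cite{Cr1} proved it for $S^2$, and Treibergs \cite{Tr} and Croke \cite{Cr1} proved it for convex hypersurfaces. For an arbitrary metric on $S^3$, Croke \cite{Cr2} showed that the volume bounds the smaller of $L(g)$ and the least displacement of any antipodal map. Nabutovsky and Rotman \cite{NR} obtained a volume bound on all closed manifolds for stationary geodesic nets in place of closed geodesics. Liokumovich, Maximo and Rotman \cite{LMR} bounded $L(g)$ in dimension three by a positive lower bound on scalar curvature. They sweep out the sphere by short loops, and Alshawa and Cheng \cite{AC} showed that volume and diameter together do not control such sweepouts.

We do not settle Gromov's question in dimension three. It is equivalent to the boundedness of $C(k)$, and our proof gives no estimate for this constant. What Theorem \ref{main} shows is that no degeneration of bounded complexity is a counterexample. The same method gives a polynomial bound for algebraic manifolds:

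\begin{theorem}\label{alg}
For all $N$ and $d$ there is an $a$ with the following property. Let $M$ be a smooth closed three dimensional submanifold of the unit ball in $\R^N$ which is a component of the common zero set of polynomials of degree at most $d$. Then the induced metric satisfies
$$\Vol(g)\geq \min\{L(g),\tfrac12\}^{a}.$$
\end{theorem}

In both settings we show that small volume yields a simplicial map $f:M\to P$ with small fibers, where $\dim P\leq 2$. For a vertex $c$ of $P$ let $U_c\subset M$ be the preimage of its open star. In the next section we define certain standard arcs in the fibers of $f$, the {\em vertical arcs}. Theorems \ref{main} and \ref{alg} will be deduced from:

\begin{theorem}\label{crit}
Let $f:M\to P$ be a simplicial map from a closed three manifold to a complex of dimension at most two. There is an integer $m$ such that the following holds for every Riemannian metric $g$ on $M$ and every $\epsilon>0$. If all vertical arcs have length at most $\epsilon$, and each closed curve of length at most $m\epsilon$ lies in some $U_c$, then $L(g)\leq m\epsilon$.
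\end{theorem}

Write $\Lambda X$ for the free loop space of $X$, and put ${\cal L}(f)=\bigcup_c\Lambda U_c$. This open subset of $\Lambda M$ contains $M$ as the set of constant loops. Curve shortening reduces Theorem \ref{crit} to:

\begin{theorem}\label{top}
If $f:M\to P$ is a simplicial map from a closed orientable three manifold to a complex of dimension at most two, then $H_*(M)\to H_*({\cal L}(f))$ is not onto.
\end{theorem}

The two dimensional model is Croke's alternative in \cite{Cr1}: a thin two sphere either has a short sweepout, or has three long legs which trap a figure eight. In dimension three the figure eight can slide away along a family of pairs of pants. We therefore follow all homotopy classes in all fibers together. The key tool is the theorem of Brin, Johannson and Scott \cite{BJS} on three manifolds in which every loop can be pushed to the boundary, as extended by Harris and Scott \cite{HS}. The passage from small volume to a map $f$ uses, and in the polyhedral case adapts, the triangulations of van den Dries and Ma\v r\'{\i}kov\'a \cite{DM}.

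\subsection{Notation/Preliminaries}

We call the vertices of $P$ {\em colors}, so that $f$ colors the vertices of $M$. Conversely every coloring defines a simplicial map, and its image has dimension at most two exactly when no tetrahedron has four colors. The {\em weight} $t_c(x)$ is the barycentric coordinate of $f(x)$ at $c$. Thus $U_c=\{t_c>0\}$. For a set $S$ of colors put $U_S=\bigcap_{c\in S}U_c$.

A point of a simplex of $M$ can be written $x=\sum t_c(x)x_c$, where $x_c$ lies in the face spanned by the vertices of color $c$. The point $x_c$ is determined when $t_c(x)>0$. If $p\in P$ has barycentric coordinates $p_c$ with support $S$, set
$$\pi_p:U_S\to f^{-1}(p),\qquad \pi_p(x)=\sum_{c\in S}p_c\,x_c .$$
The straight line homotopy makes $\pi_p$ a deformation retraction, covering the straight line contraction to $p$. A {\em vertical arc} is the image under some $\pi_p$ of a straight segment lying in $U_S$ and in one simplex. Along such a segment each $x_c$ is constant or moves injectively along a line. So in any Euclidean realization a vertical arc is no longer than the longest edge whose ends have the same color.

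A free homotopy class in a compact orientable surface is {\em peripheral} if it is trivial or a power of a boundary curve. Suppose the surface has negative Euler characteristic and group $F$. Every boundary curve has infinite order modulo $[F,[F,F]]$, so nontrivial elements of $[F,[F,F]]$ are not peripheral. Hence any two nontrivial normal subgroups $N,N'$ of $F$ share a nonperipheral element, because $[F,[N,N']]\neq 1$.

We call a connected subsurface of the boundary of a three manifold {\em injective} or {\em surjective} if its inclusion is so on $\pi_1$. We use the loop and sphere theorems, the Poincar\'e conjecture, and the following three facts.

\medskip
{\bf (A)} If every loop in a connected orientable three manifold, compact or not, is freely homotopic into the boundary, then some boundary component is surjective \cite{BJS,HS}. Consequently, if $\Sigma_1,\dots,\Sigma_n$ are disjoint connected subsurfaces of $\partial B$ and every loop in $B$ is freely homotopic into one of them, then some $\Sigma_i$ is surjective. To see this, delete from $\partial B$ everything outside their interiors.

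{\bf (B)} If $B$ is compact, orientable, irreducible and not simply connected, and the compact surface $\Sigma\subset\partial B$ is injective and surjective, then $(B,\Sigma)\cong(\Sigma\times[0,1],\Sigma\times 0)$ \cite[Theorem 10.2]{He}.

{\bf (C)} Let $X$ be a wedge of $s$ two spheres, and use coefficients mod 2. Then $H_*(\Omega X)$ is the tensor algebra on $s$ letters of degree one. In the spectral sequence of $\Omega X\to\Lambda X\to X$ the only differential is the commutator with a letter. So the image of $H_q(\Omega X)$ in $H_q(\Lambda X)$ has the cyclic words of length $q$ as a basis. For $s=1$ this image is nonzero and $\dim H_q(\Lambda X)\leq2$. For $s\geq 2$ its dimension is unbounded in $q$.

\begin{lemma}\label{chi}
Let $B$ be compact, orientable and irreducible, and let $\Sigma,T\subset\partial B$ be disjoint compact connected surfaces. Suppose $\Sigma$ is surjective, $T$ is injective, and $\pi_1T\neq1$. Then $\chi(\Sigma)\leq\chi(T)$, with strict inequality if $\Sigma$ is not injective.
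\end{lemma}

\proof
If $\Sigma$ is injective, then by (B) the surface $T$ lies in a copy of $\Sigma$. No component of its complement is a disc, so $\chi(\Sigma)\leq\chi(T)$.

Otherwise cut $B$ along a compressing disc $D$ for $\Sigma$. Let $B'$ be the piece containing $T$, and let $\Sigma'\subset\partial B'$ be the corresponding part of the compressed surface. We claim that $\Sigma'$ is connected and surjective. If $D$ separates $B$, this follows by collapsing the other piece to a point. If not, then some loop in $\Sigma$ has nonzero intersection number with $D$, so $\partial D$ does not separate $\Sigma$. For a loop $\tau\subset\Sigma$ crossing $\partial D$ once we have $\pi_1B=\pi_1B'*\langle\tau\rangle$, and the claim follows by killing $\tau$. In both cases $\chi(\Sigma')>\chi(\Sigma)$, and induction on $-\chi(\Sigma)$ finishes the proof.
\qed

\subsection{Proof of Theorem \ref{top}}

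Evaluation at a base point retracts ${\cal L}(f)$ onto $M$. We may therefore assume, for a contradiction, that $H_*(M)\to H_*({\cal L}(f))$ is an isomorphism.

\step{Step 1: Blocks, walls and seams}

A {\em splitting} of $M$ is a decomposition into three kinds of pieces: compact connected three manifolds $B$, the {\em blocks}; products $\Sigma\times[0,1]$, where $\Sigma$ is a compact connected surface, a {\em wall}; and solid tori $C\times D^2$, where $C$ is a circle, a {\em seam}. The {\em sides} $\Sigma\times0$ and $\Sigma\times1$ of the walls are glued to mutually disjoint subsurfaces of the boundaries of the blocks. The solid tori fill the boundary of the result, so that each circle $C\times z$ with $z\in\partial D^2$ either lies in a block or is a boundary curve of a slice $\Sigma\times s$. In particular, the part of $\partial B$ outside the sides consists of annuli and tori.

Glue the spaces $\Lambda B$, $\Lambda\Sigma\times[0,1]$ and $\Lambda C\times D^2$ in the same pattern to get a space $V$. It maps to $\Lambda M$, and its constant loops form a copy of $M$. Filtering $V$ by the three kinds of pieces gives a spectral sequence converging to $H_*(V)$, whose first page has rows
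\begin{equation}\label{rows}
\bigoplus_B H_q(\Lambda B)\longleftarrow\bigoplus_\Sigma H_q(\Lambda\Sigma)\longleftarrow\bigoplus_C H_q(\Lambda C).
\end{equation}
The arrows are signed sums of maps induced by inclusions.

The map $f$ gives a splitting. For three distinct colors, the solid tori are the components of $\{t_c,t_{c'},t_{c''}\geq\frac1{10}\}$. For two colors, the products are the components of
$$\Big\{t_c+t_{c'}\geq\tfrac9{10},\quad \tfrac13\leq\frac{t_c}{t_c+t_{c'}}\leq\tfrac23\Big\}.$$
The product structures come from changing the weights while keeping the points $x_c$ fixed. The closure of the rest of $M$ consists of the blocks, each with one dominant color. All these pieces are manifolds, since the cuts are linear in each simplex and transverse to its faces.

For this splitting $V\to{\cal L}(f)$ is a homology isomorphism. Indeed, let $V_c$ be the open subset of $V$ made up of those $\Lambda B$, $\Lambda\Sigma\times(0,1)$ and $\Lambda C\times\mathrm{int}\,D^2$ whose colors include $c$. It maps to $\Lambda U_c$. Let $M_S$ be the union of the pieces with color set exactly $S$. Then $\bigcap_{c\in S}V_c$ is homotopy equivalent to $\Lambda M_S$. Both $M_S$ and $U_S$ deformation retract by $\pi_p$ onto the fiber over the barycenter $p$ of $S$. So $\bigcap_{c\in S}V_c\to\Lambda U_S$ is a homology isomorphism for every $S$, and Mayer--Vietoris applies.

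Thus there is a splitting for which $H_*(M)\to H_*(V)$ is an isomorphism. From now on fix one with the fewest walls. Then:

\medskip
{\em $(*)$ If a side of a wall includes into its block by a homotopy equivalence, then the other side lies on the same block.}
\medskip

\noindent Otherwise we could merge the product and the two blocks into a single block without changing the homotopy type of $V$.

\step{Step 2: The graph of homotopy classes}

Let $G$ be the graph whose vertices are the free homotopy classes of loops in the blocks, and whose edges are the free homotopy classes of loops in the walls. An edge joins the two classes it determines through the two sides. The trivial classes form a connected subgraph. We need two properties.

\medskip
{\em (G1) The graph $G$ is connected.}

{\em (G2) A nonperipheral class of a wall lies on no cycle of $G$.}
\medskip

\noindent The first holds because $V$ is connected. For the second, let $w$ be nonperipheral and let $\Lambda_w\Sigma$ be its component. No $\Lambda C\times D^2$ is attached to $\Lambda_w\Sigma\times(0,1)$. So the interval coordinate there extends, by a constant, to a map $V\to S^1$. This map is constant on $M$, and hence zero on $H_1(V)$. A cycle of $G$ through $w$ would lift to a loop in $V$ on which it has degree $\pm1$.

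There is at least one wall. Otherwise (G1) would leave a single simply connected block. It could have no torus boundary, so it would be $M=S^3$, whereas $H_2(\Lambda S^3)\neq0$. Now (G1) shows that every vertex of $G$ lies on an edge. By (A), {\em every block has a surjective side.}

\step{Step 3: Spheres}

In this step we use coefficients mod 2 and take $q\geq4$. The components of the loop space of an aspherical manifold are homotopy equivalent to covering spaces of it. So seams, aspherical walls and aspherical blocks contribute nothing to row $q$ of (\ref{rows}), and seams contribute nothing to row $q-1$. Since $H_q(V)=H_{q+1}(V)=0$, the map
\begin{equation}\label{spheres}
\bigoplus_{\Sigma\cong S^2}H_q(\Lambda\Sigma)\longrightarrow\bigoplus_BH_q(\Lambda B)
\end{equation}
is an isomorphism.

Suppose that some $\partial B$ contains a sphere and also another component. An arc between the two has a neighborhood $D^2\times[0,1]$, and collapsing onto $D^2/\partial D^2$ gives a map $r:B\to S^2$ of degree one on the sphere. If $B$ has a noncontractible loop $\alpha$, base it on the sphere and consider the loops $\alpha\omega$ with $\omega\in\Omega S^2$. They give a class in $H_q(\Lambda B)$ whose image under $r$ is nonzero by (C). This class lies in a component of noncontractible loops, so it is not in the image of (\ref{spheres}). Hence $B$ is a punctured three sphere.

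If there are three or more punctures, (C) shows that (\ref{spheres}) is not onto for large $q$. So $B=S^2\times[0,1]$. By (\ref{spheres}) one of its boundary spheres is a side of a wall, and by $(*)$ the other is the second side of that wall. As $M$ is orientable, the two sides are homotopic in $B$. Then (\ref{spheres}) vanishes on this wall, a contradiction.

So a block with a sphere in its boundary has no other boundary. Having a surjective side, it is a ball. Every other block is irreducible as well. Indeed, the surjective side rules out a nonseparating sphere. A separating sphere cuts off from that side a simply connected piece with no further boundary spheres, and such a piece is a ball. Therefore {\em all blocks are irreducible and aspherical}, and by (\ref{spheres}) {\em no wall is a sphere}.

\step{Step 4: Returning walls}

Call a wall {\em large} if its fundamental group is not cyclic. Call a large wall {\em returning} if one of its sides is both injective and surjective. By $(*)$ both sides of a returning wall $\Sigma$ lie on one block $B$. We prove:

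\medskip
{\em (R1) The surface $\Sigma$ has boundary, and every class in $[\pi_1B,\pi_1B]$ is joined to the trivial class by edges of $G$ belonging to $\Sigma$.}

{\em (R2) Some other large wall has a side on $B$.}
\medskip

By (B) we have $B=\Sigma\times[0,1]$, and the closure of the complement of the first side in $\partial B$ is a copy of $\Sigma$. So the second side is given by an embedding $\phi:\Sigma\to\Sigma$. The vertices of $G$ over $B$ are the classes $w$ of $\Sigma$, and the edges belonging to $\Sigma$ join $w$ to $\phi(w)$. All other sides on $B$ lie in $\Sigma-\phi(\Sigma)$. If $\Sigma$ were closed, $\phi$ would be a homeomorphism and (G1) would fail. So $\Sigma$ has boundary.

Let $S_j$ be the union of $\phi^j(\Sigma)$ and the disc components of its complement in $\Sigma$. Then $\pi_1S_j$ injects into $\pi_1\Sigma$ with image $\phi^j_*(\pi_1\Sigma)$, and $S_{j+1}\subset S_j$. We claim that some $\pi_1S_j$ is cyclic.

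Suppose not. The numbers $-\chi(S_j)$ and the genera of the $S_j$ do not increase, so they are constant for $j\geq j_0$. For such $j$ the difference $S_j-S_{j+1}$ consists of boundary collars. Put $F=\pi_1S_{j_0}$. The surjections $\phi^j_*:\pi_1\Sigma\to F$, $j\geq j_0$, have increasing kernels. These kernels are all equal, since $F$ is Hopfian. Let $W$ be the set of classes $w$ such that $\phi^j(w)$ is a nontrivial element of $[F,[F,F]]$ for all large $j$. Then $W$ is nonempty, it omits the trivial class, and $w\in W$ if and only if $\phi(w)\in W$.

If $w$ lies in another side, then $\phi^j(w)$ is represented in $S_j-\phi^{j+1}(\Sigma)$. This set consists of discs and collars, so $\phi^j(w)$ is peripheral in $S_j$ and $w\notin W$. Hence no edge of $G$ leaves $W$, contrary to (G1). This proves the claim.

Thus some $\phi^j_*$ kills the commutator subgroup, which gives (R1). It also follows that $\phi_*$ is not injective, so some component of $\Sigma-\phi(\Sigma)$ is a disc. The Euler characteristics of the components add up to zero, so one of them is negative. That component is a union of sides and annuli, and (R2) follows.

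\step{Step 5: There are no large walls}

Call a side of a large wall $T$ {\em absorbing} if it is not injective, or if it lies on the block of a returning wall other than $T$. An absorbing side determines a nontrivial normal subgroup $N\subset\pi_1T$ such that, for $w\in N$, the end of the edge $w$ on this side is joined to a trivial class without using edges of $T$. In the first case $N$ is the kernel. In the second case $T$ has boundary, and by (R1) we may take its commutator subgroup.

No large wall has two absorbing sides. For suppose they give subgroups $N$ and $N'$. If $\chi(T)<0$, a nonperipheral element of $N\cap N'$ lies on a cycle of $G$, contrary to (G2). If $T$ is a torus, then $N$ and $N'$ are kernels. Choose distinct nonzero $a\in N$ and $b\in N'$. The edges $a$, $a+b$, $b$ form a path between trivial classes which uses $a$ exactly once. Again (G2) fails.

Now suppose that there is a large wall. Then there is one which is not returning. Indeed, if $\Sigma$ is returning, the wall given by (R2) is not, since otherwise both of its sides would lie on the block of $\Sigma$ and be absorbing.

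Among the large walls which are not returning, let $T$ have the least Euler characteristic. It has a side which is not absorbing, on a block $B$ say. This side is injective, and no returning wall has a side on $B$. By Step 2, $B$ has a surjective side, belonging to a wall $\Sigma$. As $\pi_1B$ contains $\pi_1T$, the wall $\Sigma$ is large. It is not returning, so its surjective side is not injective. In particular the two sides under discussion are different, and Lemma \ref{chi} gives $\chi(\Sigma)<\chi(T)$. This contradicts the choice of $T$.

\step{Step 6: The seams}

All walls are now discs or annuli. Each block is aspherical with cyclic fundamental group, so it is homotopy equivalent to a point or a circle. The same is true of every component of every loop space in (\ref{rows}). So the rows $q\geq2$ vanish, and
$$H_3(V)=\ker\Big(\bigoplus_CH_1(\Lambda C)\to\bigoplus_\Sigma H_1(\Lambda\Sigma)\Big).$$
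In the same way $H_3(M)$ is the kernel of $\bigoplus H_1(C)\to\bigoplus H_1(\Sigma)$, and it sits in $H_3(V)$ in the components of the constant loops. Let $z\neq0$ in this kernel be the fundamental class.

If $Y$ is a circle or an annulus, evaluation is a homotopy equivalence on each component of $\Lambda Y$. Define $\iota:H_1(Y)\to H_1(\Lambda Y)$ by lifting a class to the two components given by the two generators of $\pi_1Y$, and adding. For a disc put $\iota=0$. These maps commute with the inclusions of boundary curves into walls. So $\iota(z)$ is an element of $H_3(V)$. It is nonzero and lies in components of noncontractible loops of the seams, so it does not come from $H_3(M)$. This contradiction proves Theorem \ref{top}.
\qed

\subsection{Proof of Theorem \ref{crit}}

The hypotheses lift to the orientation cover and closed geodesics project, so we may take $M$ orientable. By Theorem \ref{top} there are a finite complex $Z$ and a map $Z\to{\cal L}(f)$ which is not homotopic in ${\cal L}(f)$ into the constant loops. Since ${\cal L}(f)$ is open, we may take the associated map $Z\times S^1\to M$ to be piecewise linear. Then there is an $m$ such that each loop of the family consists of at most $m$ straight segments, each in one simplex. The family and $m$ do not depend on $g$.

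For $\gamma\in{\cal L}(f)$ let $\mu_c=\min t_c\circ\gamma$, and let $p(\gamma)\in P$ have coordinates $\mu_c/\sum_{c'}\mu_{c'}$. The loop $\pi_{p(\gamma)}\circ\gamma$ depends continuously on $\gamma$. The straight line homotopy to it from $\gamma$ stays in $U_c$ whenever $\mu_c>0$. Applying this to our family, we obtain one in which each loop consists of at most $m$ vertical arcs, and so has length at most $m\epsilon$.

If $L(g)>m\epsilon$, Birkhoff curve shortening deforms this compact family into the constant loops through curves of length at most $m\epsilon$. By hypothesis the deformation stays in ${\cal L}(f)$. This is a contradiction.
\qed

\subsection{Proofs of Theorems \ref{main} and \ref{alg}}

We first construct the map $f$ for a degenerating sequence of polyhedra. The construction follows \cite{DM}, which treats bounded sets. Here the diameters may tend to infinity, and this forces a particular ordering of the vertices.

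All objects below depend on an index $i$, which we often omit. A sequence of functions $u_i$ on subsets of $\R^N$ is {\em steady} if $|x_i-x_i'|\to0$ implies $u_i(x_i)-u_i(x_i')\to0$. Uniformly Lipschitz sequences are steady. Steadiness is preserved by maxima, minima, linear combinations with bounded coefficients, and errors tending uniformly to zero.

\begin{lemma}\label{tri}
Let $X_i\subset\R^N$ be compact sets, and let ${\cal H}_i$ be sets of affine hyperplanes, bounded in number. After passing to a subsequence, there are a finite complex $T$ with colored vertices and linear realizations of $T$ as triangulations of convex polytopes $Q_i\supset X_i$, such that:

(a) no simplex meets both open sides of a hyperplane of ${\cal H}_i$;

(b) the distance between vertices of the same color tends to zero;

(c) the weights $t_c$ are steady.
\end{lemma}

\proof
We use induction on $N$, the case $N=0$ being trivial, and pass to subsequences freely. We may assume that the unit normals of the hyperplanes converge. Choose orthogonal coordinates $(x,y)\in\R^{N-1}\times\R$ so that no limit normal is orthogonal to the $y$-axis. The hyperplanes are then graphs of affine functions of $x$ with bounded gradients.

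Apply the inductive hypothesis to the projection of $X_i$ and the hyperplanes of $\R^{N-1}$ on which two of these functions agree. We get $T'$ and $Q'$. Sort the functions pointwise as $\xi_1\leq\dots\leq\xi_q$. The $\xi_j$ are uniformly Lipschitz, and affine on each simplex of $T'$. Add constant functions $\xi_0<\xi_1$ and $\xi_{q+1}>\xi_q$ on $Q'$ such that $Q=Q'\times[\xi_0,\xi_{q+1}]$ contains $X_i$.

Consider one band $\xi_j\leq y\leq\xi_{j+1}$, with height $h=\xi_{j+1}-\xi_j$. Let $h_c$ be the height at a chosen vertex of color $c$. By (b) for $T'$, the height at every vertex of that color is $h_c+o(1)$. We may assume that either $h_c\to0$ or $h_c$ is bounded away from zero. In the second case we call the band {\em wide at $c$}. Order the colors so that $h_c$ is nondecreasing, and order the vertices of $T'$ so that the colors occur consecutively in this order.

Let $v_1<\dots<v_n$ span a simplex of $T'$, and let $a_l$ and $b_l$ be the lifts of $v_l$ to the bottom and the top of the band. The simplices $[b_1,\dots,b_l,a_l,\dots,a_n]$ with $a_l\neq b_l$, together with the top and bottom simplices and all faces, form the usual staircase triangulation of the band. Different bands may use different orders, since they meet only in lifts of simplices of $T'$. The resulting triangulation $T$ satisfies (a).

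Give two vertices of $T$ the same color if they lie over the same color $c$ and are not separated by a band that is wide at $c$. Then (b) holds.

For (c), take a band which is wide at $c$. Let $u(x,y)$ be the sum of the barycentric coordinates of $(x,y)$ at the vertices which lie over $c$ and on or above the top of the band. Every weight of $T$ is a difference of two functions, each of which is $0$, or $t_c(x)$, or such a $u$. So it suffices to show that $u$ is steady.

A point of the band over $x=\sum s_lv_l$ has the form $\sum(\beta_lb_l+(s_l-\beta_l)a_l)$. Here $\beta_l=s_l$ before some index, $\beta_l=0$ after it, and $\sum\beta_lh(v_l)=y-\xi_j(x)$. Since $u$ is the sum of the $\beta_l$ over the vertices of color $c$, we get
$$u=\mathrm{median}\Big\{0,\ \ \frac{y-\xi_j(x)}{h_c}-\sum_{c'<c}\frac{h_{c'}}{h_c}\,t_{c'}(x),\ \ t_c(x)\Big\}+o(1)$$
uniformly. The formula also holds below the band, where $u=0$, and above it, where $u=t_c(x)$. The coefficient $1/h_c$ is bounded, and our ordering gives $h_{c'}/h_c\leq1$. So $u$ is steady.
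\qed

\noindent{\em Proof of Theorem \ref{main}.}
If the theorem fails, then after scaling there are manifolds $(M_i,g_i)$ of complexity at most $k$ with $L(g_i)=1$ and $\Vol(g_i)\to0$. We may place their polyhedral models $X_i$ in $\R^k$. Each simplex is an intersection of a bounded number of closed half spaces. Apply Lemma \ref{tri} to the bounding hyperplanes. By (a) each $X_i$ is a subcomplex of $T$, and we may assume that it is always the same colored complex $K$.

No tetrahedron of $K$ has four colors. For in such a tetrahedron the four weights equal $\frac14$ at the barycenter, while at each boundary point one of them vanishes. By (c) it would contain a three dimensional ball of radius bounded away from zero, contrary to $\Vol(g_i)\to0$.

So the coloring gives a fixed map from $K$ to a complex of dimension at most two. Let $m$ be as in Theorem \ref{crit}. By (b) all vertical arcs have $g_i$-length at most $\epsilon_i$, for some positive $\epsilon_i\to0$. At every point some weight is at least $\frac13$. By (c), for large $i$ that weight stays positive along any closed curve of length at most $m\epsilon_i$ through the point. Theorem \ref{crit} now gives $1=L(g_i)\leq m\epsilon_i$, which is false for large $i$.
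\qed

\noindent{\em Proof of Theorem \ref{alg}.}
If the theorem fails, there are such manifolds $M_i$ with $\Vol(g_i)<r_i^{\,i}$, where $r_i=\min\{L(g_i),\frac12\}$. Let $R$ be an ultrapower of $\R$ by a nonprincipal ultrafilter on the indices, and let $r\in R$ be the class of $(r_i)$. The elements bounded in absolute value by some $r^{-j}$, $j\in\mathbb N$, form a proper convex subring $\cal O$. Its maximal ideal $\m$ consists of the elements bounded by every $r^j$. The class of $(\Vol(g_i))$ lies in $\m$, and the class of $(L(g_i))$ does not.

The $M_i$ are semialgebraic sets described by formulas of bounded size. So they define a closed semialgebraic set $X$ in the unit ball of $R^N$. We use the triangulation theorem \cite[Theorem 1.3]{DM}, which applies to any real closed field with a proper convex subring. It gives a semialgebraic triangulation of $X$ by a complex $K$ with coordinates in $\cal O$, whose reduction mod $\m$ is a triangulation of the reduction of $X$. Color each vertex of $K$ by its reduction. Then:

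\medskip
{\em Two points of $X$ are congruent mod $\m$ if and only if all their weights are.}
\medskip

\noindent For almost all $i$ we obtain a triangulation of $M_i$ by this one colored complex, given by formulas of bounded size.

Suppose that a tetrahedron has four colors, and fix a cube inside it in barycentric coordinates. The distances in $X$ between opposite faces of the cube do not lie in $\m$. By the Besicovitch inequality, the volume of a cube in a Riemannian manifold is at least the product of the three distances between opposite faces (see \cite[\S7]{Gr}). So the volume does not lie in $\m$, a contradiction. Hence Theorem \ref{crit} applies, with a fixed $m$.

The weights are constant on a vertical arc, so the supremum of the diameters of the vertical arcs lies in $\m$. These arcs are semialgebraic with descriptions of bounded size. By Crofton's formula their lengths are at most a fixed multiple of their diameters, hence at most $\epsilon_i$ with $(\epsilon_i)$ in $\m$. As before, for almost all $i$ some weight stays positive along each closed curve of length at most $m\epsilon_i$. Theorem \ref{crit} gives $L(g_i)\leq m\epsilon_i$ for almost all $i$. So $(L(g_i))$ lies in $\m$, a contradiction.
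\qed

\begin{thebibliography}{LMR}

\bibitem[AC]{AC} O. Alshawa and H. Y. Cheng, {\em Riemannian 3-spheres that are hard to sweep out}, preprint.

\bibitem[BJS]{BJS} M. Brin, K. Johannson and P. Scott, {\em Totally peripheral 3-manifolds}, Pacific J. Math. 118 (1985), 37--51.

\bibitem[Cr1]{Cr1} C. Croke, {\em Area and the length of the shortest closed geodesic}, J. Differential Geom. 27 (1988), 1--21.

\bibitem[Cr2]{Cr2} C. Croke, {\em The volume and lengths on a three sphere}, Comm. Anal. Geom. 10 (2002), 467--474.

\bibitem[DM]{DM} L. van den Dries and J. Ma\v r\'{\i}kov\'a, {\em Triangulation in o-minimal fields with standard part map}, Fund. Math. 209 (2010); arXiv:0901.2339.

\bibitem[Gr]{Gr} M. Gromov, {\em Filling Riemannian manifolds}, J. Differential Geom. 18 (1983), 1--147.

\bibitem[HS]{HS} L. Harris and P. Scott, {\em Non-compact totally peripheral 3-manifolds}, Pacific J. Math. 167 (1995), 119--127.

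\bibitem[He]{He} J. Hempel, {\em 3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem[LMR]{LMR} Y. Liokumovich, D. Maximo and R. Rotman, {\em Length of a closed geodesic in 3-manifolds of positive scalar curvature}, arXiv:2504.05459.

\bibitem[NR]{NR} A. Nabutovsky and R. Rotman, {\em Volume, diameter and the minimal mass of a stationary 1-cycle}, Geom. Funct. Anal. 14 (2004), 748--790.

\bibitem[Tr]{Tr} A. Treibergs, {\em Estimates of volume by the length of shortest closed geodesics on a convex hypersurface}, Invent. Math. 80 (1985), 481--488.

\end{thebibliography}

\end{document}
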